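\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent\textbf{#1}}
\title{A direct proof of the perpetuity property of the Dirichlet distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Take independent $X\sim\mathcal{D}(a_0,\ldots,a_d)$, $B\sim\mathcal{B}_k(a_0,\ldots,a_d)$ and $Y\sim\beta(k,a)$, with Dirichlet, quasi Bernoulli and beta laws, where $a=\sum_i a_i$. A theorem of Hitczenko and Letac says that $X\sim(1-Y)X+YB$. We prove it by computing the density of the right-hand side, which turns out to be the density of $X$ multiplied by $(x_0+\cdots+x_d)^k=1$. No transform has to be inverted, and no gamma variable, urn or posterior law is needed. The same density formula leads to the answer to their question about a real order $c$ in place of $k$: whatever the $a_i$, a suitable $B$ exists exactly when $c$ is an integer or $c>d$.
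\end{abstract}

\section{Introduction}

In [5], Hitczenko and Letac show that a Dirichlet distribution is preserved by a whole sequence of random affine maps $x\mapsto(1-Y)x+YB$, one for each positive integer $k$. In other words, it is a perpetuity for each of them. The purpose of this note is to obtain their theorem straight from the definitions, which we now recall.

Fix $d\geq1$ and $a_0,\ldots,a_d>0$ with sum $a$. We write $|x|$ for the sum of the coordinates of a vector $x$, and $(s)_n=s(s+1)\cdots(s+n-1)$, with $(s)_0=1$. The tetrahedron $E_{d+1}$ is the set of $x\in[0,\infty)^{d+1}$ with $|x|=1$, and its vertices are $e_0,\ldots,e_d$. Densities on the hyperplane $|x|=1$ refer to $dx_1\ldots dx_d$. Define on the whole of $\mathbb{R}^{d+1}$
$$\rho(x)=\Gamma(a)\prod_{i=0}^d\frac{x_i^{a_i-1}}{\Gamma(a_i)}\ \ \mbox{if all }x_i>0,\qquad\rho(x)=0\ \ \mbox{otherwise}.$$
The restriction of $\rho$ to the hyperplane is the density of the Dirichlet law $\mathcal{D}(a_0,\ldots,a_d)$. A Dirichlet law with some zero parameters is obtained by setting the corresponding coordinates to zero; with only one nonzero parameter it is the Dirac mass at a vertex. For $c>0$ the law $\beta(c,a)$ has density $\kappa y^{c-1}(1-y)^{a-1}$ on $(0,1)$, where $\kappa=\Gamma(a+c)/(\Gamma(a)\Gamma(c))$. The quasi Bernoulli law of order $k$ is
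\begin{equation}\label{QB}
\mathcal{B}_k(a_0,\ldots,a_d)=\frac{k!}{(a)_k}\sum_{b\in\mathbb{N}^{d+1},\ |b|=k}\left(\prod_{i=0}^d\frac{(a_i)_{b_i}}{b_i!}\right)\mathcal{D}(b_0,\ldots,b_d),
\end{equation}
where $\mathbb{N}=\{0,1,\ldots\}$. Finally, for a random variable $X$ in $E_{d+1}$ and $f\in(0,\infty)^{d+1}$, put $T_c(X)(f)=\E(\<f,X\>^{-c})$. Here is the main result of [5], numbered Theorem 4.1 there.

\head{Theorem 1.1:} Let $k\geq1$ be an integer. If $X\sim\mathcal{D}(a_0,\ldots,a_d)$, $B\sim\mathcal{B}_k(a_0,\ldots,a_d)$ and $Y\sim\beta(k,a)$ are independent, then
\begin{enumerate}
\item $X\sim(1-Y)X+YB$;
\item $T_k(B)(f)=T_{a+k}(X)(f)/T_a(X)(f)$ for all $f\in(0,\infty)^{d+1}$.
\end{enumerate}

\head{Comments.} For $k=1$ we have $\Pr(B=e_i)=a_i/a$, and part 1 is Theorem 1.1 of [5], which goes back to Sethuraman [9]. We know of three earlier approaches.

In [5], part 2 comes first. It is obtained by applying the $k$th power of a differential operator to $T_a(X)$. Part 1 then follows from a product formula and a uniqueness theorem for $T_c$.

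The shortest argument that we know for general $k$ is Bayesian and has two ingredients. The first is that $\mathcal{D}(a_0,\ldots,a_d)$ is the average of its posteriors $\mathcal{D}(a_0+b_0,\ldots,a_d+b_d)$ after $k$ observations (Ferguson [4]). The second is an addition rule, derived from the beta-gamma algebra, which splits each posterior into independent pieces. This is the method of [9] for $k=1$. For general $k$, in the language of Dirichlet processes, see the proof of Theorem 2.2 in James [6]. The identity is also in Favaro and Walker [3] and in Appendix A.2 of [2].

The closest work to ours concerns only $k=1$, where the identity has been checked on densities. This was done by Diaconis and Freedman [1] for $d=a=1$, and by Nguyen and Volkov [7, Section 3] for walks that jump towards the vertices of a tetrahedron.

\vspace{4mm}
Our observation is that a density computation settles every $k$, because of two cancellations. The factor $(1-y)^{a-1}$ in the law of $Y$ disappears by the homogeneity of $\rho$, whatever the law of $B$. The factors $(a_i)_{b_i}$ in (\ref{QB}) disappear when we integrate in each coordinate. Section 2 carries this out and contains the entire proof of Theorem 1.1. The rest of the note consists of complements. Section 3 treats a real order $c$, a problem solved in [5] for $a_0=\cdots=a_d=1$ and left open there in general. Section 4 recovers the version for random probabilities.

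\section{The density of $(1-Y)X+YB$ on the tetrahedron}

\noindent\textbf{Proposition 2.1:} Let $c>0$. Let $X\sim\mathcal{D}(a_0,\ldots,a_d)$, $Y\sim\beta(c,a)$ and $B$ be independent, where $B$ has any law on $E_{d+1}$. Then $Z=(1-Y)X+YB$ has the density
\begin{equation}\label{DEN}
g(x)=\kappa\,\E\int_0^\infty\rho(x-yB)\,y^{c-1}dy.
\end{equation}

\head{Proof:} Given $Y=y$ and $B=u$, the variable $Z$ is the image of $X$ by a homothety of ratio $1-y$ in dimension $d$. Since $\rho$ is homogeneous of degree $a-d-1$, its conditional density is
$$(1-y)^{-d}\rho\left(\frac{x-yu}{1-y}\right)=(1-y)^{1-a}\rho(x-yu).$$
Integrate against $\kappa y^{c-1}(1-y)^{a-1}dy$ and the law of $B$. The values $y\geq1$ contribute nothing to (\ref{DEN}), since then $|x-yu|\leq0$. $\square$

\head{Proof of Theorem 1.1.} Fix $x\in E_{d+1}$ with positive coordinates. Consider first one component $U\sim\mathcal{D}(b_0,\ldots,b_d)$ of the mixture (\ref{QB}), with $r$ nonzero parameters. In polar coordinates $v=yu$ we have $dv=y^{r-1}dy\,du$, so that
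$$\frac{y^{k-1}dy}{(k-1)!}\Pr(U\in du)=\prod_{i;\ b_i>0}\frac{v_i^{b_i-1}dv_i}{(b_i-1)!}.$$
The variables therefore separate, and Euler's beta integral gives
\begin{equation}\label{SEP}
\E\int_0^\infty\frac{\rho(x-yU)}{\rho(x)}\,\frac{y^{k-1}dy}{(k-1)!}
=\prod_{i;\ b_i>0}\int_0^{x_i}\Big(1-\frac{v}{x_i}\Big)^{a_i-1}\frac{v^{b_i-1}dv}{(b_i-1)!}
=\prod_{i=0}^d\frac{x_i^{b_i}}{(a_i)_{b_i}}.
\end{equation}
Average with the weights in (\ref{QB}) and use (\ref{DEN}), where now $c=k$ and $\kappa=(a)_k/(k-1)!$. All the Pochhammer symbols cancel:
$$\frac{g(x)}{\rho(x)}=\sum_{|b|=k}k!\prod_{i=0}^d\frac{x_i^{b_i}}{b_i!}=(x_0+\cdots+x_d)^k=1.$$
This proves part 1.

For $p,q>0$, the substitution $t=y/(1-y)$ gives
$$\E\left(((1-Y)p+Yq)^{-a-k}\right)=\kappa\int_0^\infty\frac{t^{k-1}dt}{(p+qt)^{a+k}}=p^{-a}q^{-k}.$$
For the last equality, rescale $t$ by $p/q$ and read off the constant at $p=q=1$. With $p=\<f,X\>$ and $q=\<f,B\>$, independence yields $T_{a+k}(Z)=T_a(X)T_k(B)$. Since $Z\sim X$, this is part 2. $\square$

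\head{Comments.} For $k=1$ the computation reduces to
$$g(x)=\sum_{i=0}^da_i\int_0^{x_i}\rho(x-ye_i)\,dy=\sum_{i=0}^dx_i\rho(x)=\rho(x),$$
which is the case of constant weights in [7].

The Bayesian proof is also brief once its two ingredients are granted, and it too rests on the multinomial formula. What we save is the work behind those ingredients. The usual proof of the addition rule builds $X$, $U$ and $Y$ from two vectors of gamma variables. It uses the law of a normalized gamma vector, the independence of that vector from its sum, and the convolution of gamma laws. Proposition 2.1 and the line (\ref{SEP}) replace all of this, and the averaging of posteriors needs no separate argument. Only the variables of the statement appear, and there is no independence to establish.

\section{Quasi Bernoulli distributions of real order}

A sample cannot have a fractional size, but formula (\ref{DEN}) holds for every $c>0$. We use it to answer the question raised in Section 4 of [5]. To our knowledge the result is new apart from the case $a_0=\cdots=a_d=1$, which is Theorem 4.3 there.

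\head{Theorem 3.1:} Let $c>0$, and let $X\sim\mathcal{D}(a_0,\ldots,a_d)$ and $Y\sim\beta(c,a)$ be independent. The equation $X\sim(1-Y)X+YB$ has a solution $B$, valued in $E_{d+1}$ and independent of $(X,Y)$, if and only if $c$ is an integer or $c>d$. The law of $B$ is then unique.

\head{Proof:} \textit{Reformulation.} Let $m_B$ be the image of $\kappa y^{c-1}dy\Pr(B\in du)$, with $y>0$, under $(y,u)\mapsto yu$. This measure determines the law of $B$, and (\ref{DEN}) says that $g=\rho*m_B$. The functions $\rho*m_B$ and $|x|^c\rho$ are homogeneous of the same degree. Hence $B$ is a solution if and only if
\begin{equation}\label{CONV}
\rho*m_B=|x|^c\rho\quad\mbox{almost everywhere on }(0,\infty)^{d+1}.
\end{equation}
Let $G_0,\ldots,G_d$ be independent standard gamma variables with shapes $a_0,\ldots,a_d$. The density of $(G_i/f_i)_{i=0}^d$ is proportional to $e^{-\<f,x\>}\rho(x)$. Taking Laplace transforms, we find that (\ref{CONV}) is equivalent to
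\begin{equation}\label{LAP}
\int e^{-\<f,v\>}m_B(dv)=\Phi(f):=\E\left(\Big(\sum_{i=0}^d\frac{G_i}{f_i}\Big)^c\right),\qquad f\in(0,\infty)^{d+1}.
\end{equation}
This proves uniqueness. Note that the left-hand side equals $\kappa\Gamma(c)T_c(B)(f)$.

A solution exists as soon as $\Phi$ is the Laplace transform of a positive measure $m$ on $[0,\infty)^{d+1}$. Indeed, $\Phi(tf)=t^{-c}\Phi(f)$ forces $m(tA)=t^cm(A)$ for all $t>0$ and all Borel sets $A$. So $m(\{0\})=0$, and in polar coordinates $m$ is the product of $y^{c-1}dy$ and a finite measure on $E_{d+1}$. Thus $m$ is a multiple of some $m_B$. The multiple is one, because $\Phi(1,\ldots,1)=\Gamma(a+c)/\Gamma(a)=\kappa\Gamma(c)$.

\vspace{2mm}\noindent\textit{A difference formula.} Write $x_J=\sum_{i\in J}x_i$ and $[c]_r=c(c-1)\cdots(c-r+1)$. For $x\in(0,\infty)^{d+1}$ and a set $I\subset\{0,\ldots,d\}$ with $r\geq1$ elements,
\begin{equation}\label{DIF}
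\Delta_I(x):=\sum_{J\subset I}(-1)^{\#(I\setminus J)}x_J^c=[c]_r\int_{\prod_{i\in I}(0,x_i)}|v|^{c-r}dv.
\end{equation}
To see this, integrate the mixed derivative of $(\varepsilon+|v|)^c$ over the box and let $\varepsilon\downarrow0$. The function $|v|^{c-r}$ is integrable there since $c>0$. By inclusion--exclusion,
\begin{equation}\label{SUM}
|x|^c=\sum_{I\neq\emptyset}\Delta_I(x).
\end{equation}

\vspace{2mm}\noindent\textit{Necessity.} In (\ref{LAP}) take $f_i=1$ for $i\in J$ and let the other $f_i$ tend to infinity. Dominated convergence gives $\kappa\Gamma(c)\Pr(B_i=0\mbox{ for all }i\notin J)=\E(G_J^c)$. By inclusion--exclusion again,
$$\kappa\Gamma(c)\Pr\left(\{i;\ B_i>0\}=I\right)=\E(\Delta_I(G)).$$
By (\ref{DIF}), the right-hand side has the sign of $[c]_r$. If $c<d$ is not an integer, we may choose $r=\lfloor c\rfloor+2\leq d+1$. Then $[c]_r<0$, a contradiction.

\vspace{2mm}\noindent\textit{Sufficiency.} Theorem 1.1 covers the integers, so let $c>d$. We obtain positivity from a Gaussian integral, a familiar device for such questions (see for instance [8]). Fix $I$ with $r\geq1$ elements and put $s=c-r$. Then $s>-1$ and $[c]_r>0$.

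Let $N$ and $(N_i)_{i\in I}$ be independent vectors of $\mathbb{R}^4$ with density $\pi^{-2}e^{-\|z\|^2}$, where $\|\cdot\|$ is the Euclidean norm. For $v\in(0,\infty)^I$ we have $\sum_i\sqrt{v_i}N_i\sim\sqrt{|v|}N$. Also $\E(\|N\|^{2s})=\Gamma(s+2)$, as $\|N\|^2$ is gamma with shape 2. Therefore
$$\Gamma(s+2)\,|v|^s=\int_{(\mathbb{R}^4)^I}\Big\|\sum_{i\in I}z_i\Big\|^{2s}\prod_{i\in I}\frac{e^{-\|z_i\|^2/v_i}}{\pi^2v_i^2}\,dz_i.$$
Insert this in (\ref{DIF}). Dimension four was chosen so that we can use $\int_0^xe^{-p/v}v^{-2}dv=e^{-p/x}/p$. By Tonelli's theorem,
$$\Delta_I(x)=\frac{[c]_r}{\Gamma(s+2)}\int_{(\mathbb{R}^4)^I}\exp\Big(-\sum_{i\in I}\frac{\|z_i\|^2}{x_i}\Big)\Big\|\sum_{i\in I}z_i\Big\|^{2s}\prod_{i\in I}\frac{dz_i}{\pi^2\|z_i\|^2}.$$
Now put $x_i=G_i/f_i$. The exponential becomes $e^{-\<f,w\>}$, where $w_i=\|z_i\|^2/G_i$ for $i\in I$ and $w_i=0$ otherwise. The other factors are nonnegative and do not involve $f$. Taking expectations and summing over $I$ as in (\ref{SUM}) exhibits $\Phi$ as the Laplace transform of a positive measure on $[0,\infty)^{d+1}$. $\square$

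\head{Comments.} When $a_0=\cdots=a_d=1$ the Gaussian step can be skipped. Then $\rho$ is constant on $(0,\infty)^{d+1}$, and (\ref{DIF}) and (\ref{SUM}) already say that $\rho*m=|x|^c\rho$, where $m$ is the signed measure with density $[c]_r|v|^{c-r}$ on each $r$-dimensional face of the orthant, $r\geq1$. Let $\lambda_I$ be the uniform probability on the convex hull of $(e_i)_{i\in I}$. In polar coordinates $m=\kappa y^{c-1}dy\,\nu(du)$, with
$$\nu=\binom{c+d}{d}^{-1}\sum_{I\neq\emptyset}\binom{c-1}{\#I-1}\lambda_I.$$
This is the measure $\nu_{c,d}$ of [5], obtained there by an induction on $d$ and identities between rational functions. It is the law of $B$ when $c$ is an integer or $c>d$.

\section{Perpetuities for random probabilities}

We end with Theorem 5.1 of [5], which needs only a classical count of coloured permutations. Let $\alpha$ be a measure of total mass $a\in(0,\infty)$ on a measurable space $\Omega$. Let $\ell(\sigma)$ be the number of cycles of a permutation $\sigma$, and recall that the sum of $t^{\ell(\sigma)}$ over the permutations of $n$ objects is $(t)_n$.

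Draw a permutation $\sigma$ of $\{1,\ldots,k\}$ with probability $a^{\ell(\sigma)}/(a)_k$, so that its cycle type has the Ewens law. Given $\sigma$, attach to its cycles $C$ independent points $V_C\sim\alpha/a$ and, independently of these, Dirichlet weights $(W_C)$ with parameters $(\#C)$. Set $P=\sum_CW_C\delta_{V_C}$.

\head{Proposition 4.1:} For any measurable partition $(A_0,\ldots,A_d)$ of $\Omega$, with $a_i=\alpha(A_i)$, we have $(P(A_0),\ldots,P(A_d))\sim\mathcal{B}_k(a_0,\ldots,a_d)$. Consequently, if $X$ is a Dirichlet process with parameter $\alpha$, if $Y\sim\beta(k,a)$, and if $X,Y,P$ are independent, then $X\sim(1-Y)X+YP$.

\head{Proof:} Cells with $a_i=0$ almost surely receive no mass and can be discarded. Give the colour $i$ to the elements of a cycle $C$ when $V_C\in A_i$. A prescribed colouring of $\{1,\ldots,k\}$, with $b_i$ elements of colour $i$, requires $\sigma$ to split into permutations $\sigma_i$ of the colour classes. Its probability is therefore
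$$\frac1{(a)_k}\prod_{i=0}^d\sum_{\sigma_i}a_i^{\ell(\sigma_i)}=\frac1{(a)_k}\prod_{i=0}^d(a_i)_{b_i}.$$
There are $k!/\prod_ib_i!$ such colourings, which gives the weights in (\ref{QB}). Adding coordinates of a Dirichlet vector produces a Dirichlet vector with the added parameters [4]. So, given $\sigma$ and the points $V_C$, the vector $(P(A_i))_{i=0}^d$ has law $\mathcal{D}(b_0,\ldots,b_d)$. This proves the first assertion. Since by definition $(X(A_i))_{i=0}^d\sim\mathcal{D}(a_0,\ldots,a_d)$, the second follows from Theorem 1.1 applied to each partition. $\square$

\section{References}

\noindent[1] \textsc{Persi Diaconis and David Freedman} (1999) `Iterated random functions.' \textit{SIAM Review} \textbf{41} 45--76.

\vspace{3mm}\noindent[2] \textsc{Stefano Favaro, Alessandra Guglielmi and Stephen G. Walker} (2012) `A class of measure-valued Markov chains and Bayesian nonparametrics.' \textit{Bernoulli} \textbf{18} 1002--1030.

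\vspace{3mm}\noindent[3] \textsc{Stefano Favaro and Stephen G. Walker} (2008) `A generalized constructive definition for the Dirichlet process.' \textit{Statist. Probab. Letters} \textbf{78} 2836--2838.

\vspace{3mm}\noindent[4] \textsc{Thomas S. Ferguson} (1973) `A Bayesian analysis of some nonparametric problems.' \textit{Ann. Statist.} \textbf{1} 209--230.

\vspace{3mm}\noindent[5] \textsc{Pawe{\l} Hitczenko and G\'erard Letac} (2012) `Perpetuity property of the Dirichlet distribution.' arXiv:1204.2315. Published as `Dirichlet and quasi-Bernoulli laws for perpetuities.' \textit{J. Appl. Probab.} \textbf{51} (2014) 400--416. We follow the numbering of the arXiv version.

\vspace{3mm}\noindent[6] \textsc{Lancelot F. James} (2005) `Functionals of Dirichlet processes, the Cifarelli--Regazzini identity and Beta-Gamma processes.' \textit{Ann. Statist.} \textbf{33} 647--660.

\vspace{3mm}\noindent[7] \textsc{Tuan-Minh Nguyen and Stanislav Volkov} (2020) `On a class of random walks in simplexes.' \textit{J. Appl. Probab.} \textbf{57} 409--428. arXiv:1709.00174.

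\vspace{3mm}\noindent[8] \textsc{Alexander D. Scott and Alan D. Sokal} (2014) `Complete monotonicity for inverse powers of some combinatorially defined polynomials.' \textit{Acta Math.} \textbf{213} 323--392.

\vspace{3mm}\noindent[9] \textsc{Jayaram Sethuraman} (1994) `A constructive definition of Dirichlet priors.' \textit{Statist. Sinica} \textbf{4} 639--650.

\end{document}
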